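\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bS}{{\mathbf \Sigma}}
\newcommand{\bP}{{\mathbf \Pi}}

\begin{document}

\title[The length of filtrations]{Borel separation, closed subspaces, and\\ the length of filtrations between topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solecki proved that filtrations from a topology $\sigma$ to a stronger semiregular $\kappa$-Baire topology $\tau$ arrive at $\tau$ by stage $\alpha$ if $\tau$ has a neighborhood basis of $\kappa$-Borel complexity below $\alpha$ with respect to $\sigma$. We weaken his hypothesis to a local separation condition and prove two converses. Under the $\kappa$-chain condition, the new condition is necessary as well as sufficient. For Polish $\tau$ and metrizable $\sigma$, the original hypothesis holds if and only if the conclusion holds on all $\tau$-closed subspaces. We also show that the bound $\alpha$ is optimal when $\kappa$ is the successor of a regular cardinal, and that the optimal bound for analytic neighborhood bases over a Polish topology is $\omega_1+1$.
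\end{abstract}

\keywords{Filtration between topologies, Borel separation, Baire category}
\subjclass[2010]{03E15, 54H05}

\maketitle

\tableofcontents

\section{Introduction}

{\bf Throughout, $\sigma\subseteq\tau$ are topologies on a set $X$.}

Filtrations were introduced by Solecki \cite{So1} as an abstract version of the transfinite sequences of topologies used in descriptive set theory, for instance in \cite{Lo} and \cite{FS}. An increasing sequence $(\tau_\xi)_{\xi<\rho}$ of topologies included in $\tau$, with $\tau_0=\sigma$, is a {\bf filtration from $\sigma$ to $\tau$} if
\[
\inte_{\tau_\xi}(F)=\inte_\tau(F)\quad\hbox{whenever $\gamma<\xi<\rho$ and $F$ is $\tau_\gamma$-closed.}
\]
Among all filtrations from $\sigma$ to $\tau$ there is a slowest one, denoted by $(\sigma,\tau)_\xi$. The basic problem is to find the first stage, if any, at which it equals $\tau$.

An upper estimate is given by the main theorem of \cite{So2}, which extends \cite[Theorem~4.1]{So1}. It can be stated as follows; see \cite[Theorem~3.1 and Corollary~3.5]{So2}.
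\begin{enumerate}
\item[(S)] {\em Let $\tau$ be semiregular and $\kappa$-Baire, and let $1\leq\alpha\leq\kappa$. If $\tau$ has a neighborhood basis of sets in $\bigcup_{\xi<\alpha}\bP^{\kappa,0}_{1+\xi}$ with respect to $\sigma$, then $(\sigma,\tau)_\alpha=\tau$.}
\end{enumerate}
One would like descriptive complexity to determine the stage, and not only to bound it. The literal converse of (S) is false, even for Polish topologies; see Example~\ref{X:one}. In this paper, we prove that a converse does hold in two forms.

First, Theorem~\ref{T:gen} strengthens (S). It drops semiregularity and the restriction $\alpha\leq\kappa$, and it replaces the neighborhood basis by a separation condition that ignores meager sets. If $\tau$ has the $\kappa$-chain condition, this condition is equivalent to the conclusion.

Second, the hypothesis of (S) passes to subspaces. Theorem~\ref{T:pol}, whose proof is the main work of the paper, shows that for Polish $\tau$ and metrizable $\sigma$ this is the only obstacle to a converse. The hypothesis of (S), with no exceptional sets allowed, is equivalent to the conclusion of (S) on all $\tau$-closed subspaces. Examples show that neither the chain condition in the first converse nor separability in the second one can be omitted.

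We also prove that the bound in (S) is attained for every $\alpha$ when $\kappa$ is the successor of a regular cardinal (Theorem~\ref{T:opt}). Finally, Theorem~\ref{T:bey} goes beyond Borel sets. Termination for regular Baire $\tau$ with a neighborhood basis of C-sets was shown in \cite[Corollary~3.3]{So1}, with no estimate on the stage. We find the optimal estimate for analytic bases, and we show that Choquet topologies over a metrizable $\sigma$ need no definability assumption at all.

The closest precedent for our converses concerns Polishable subgroups, whose Borel class is tied to the length of a canonical approximating sequence by Farah and Solecki \cite{FS} and Lupini \cite{Lu}. M\'atrai \cite{Ma} distinguishes Borel classes by Baire category in finer topologies built for the purpose. In our setting there is no group, and the finer topology is prescribed, so we are only free to pass to its subspaces.

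\section{Background information}

{\bf Unqualified topological terms, as well as $\cl$ and $\inte$, refer to $\tau$. Borel classes refer to $\sigma$. The letter $\kappa$ denotes an infinite cardinal.}

\subsection{Basic notions and notation}

Neighborhoods, and members of a neighborhood basis, are not required to be open. A set is {\bf regular open} if it is the interior of a closed set. We write $\tau_s$ for the topology generated by the regular open sets, and $\sigma\vee\tau_s$ for the topology generated by $\sigma\cup\tau_s$. The topology $\tau$ is {\bf semiregular} if $\tau=\tau_s$; in that case $\sigma\vee\tau_s=\tau$.

The {\bf slowest filtration} starts with $(\sigma,\tau)_0=\sigma$. For $\xi>0$, a basis of $(\sigma,\tau)_\xi$ is formed by the sets $G\cap\inte(F)$, where $G$ is open and $F$ is closed in $(\sigma,\tau)_\gamma$ for some $\gamma<\xi$. At limit stages this is the join of the earlier topologies. By \cite[Proposition~2.2]{So1}, $(\sigma,\tau)_\xi$ is included in the $\xi$-th term of each filtration from $\sigma$ to $\tau$. So our results on termination apply to all filtrations.

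\subsection{$\kappa$-Baireness and the chain condition}

A {\bf $\kappa$-meager} set is a union of fewer than $\kappa$ nowhere dense sets, and $\tau$ is {\bf $\kappa$-Baire} if no nonempty open set is $\kappa$-meager. We say that $A$ is $\kappa$-meager in $U$ if $A\cap U$ is $\kappa$-meager, and similarly for nonmeager and comeager.

The topology $\tau$ is {\bf $\kappa$-cc} if each disjoint family of open sets has size $<\kappa$. In that case, each family of open sets has a subfamily of size $<\kappa$ whose union is dense in the union of the family. By the Erd\H{o}s--Tarski theorem \cite[Theorem~7.15]{Je}, a $\kappa$-cc topology is $\lambda$-cc for some infinite regular $\lambda\leq\kappa$.

\subsection{The ${\mathbf \Sigma}$ and ${\mathbf \Pi}$ classes}

Let $\nu\geq1$ be a cardinal. Put ${\mathbf S}^\nu_0=\sigma$. For an ordinal $\xi>0$, let ${\mathbf S}^\nu_\xi$ consist of the unions of at most $\nu$ sets of the form
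\[
O\setminus S,\quad\hbox{where } O\in\sigma\hbox{ and } S\in\bigcup_{\gamma<\xi}{\mathbf S}^\nu_\gamma.
\]
Put $\bS^\kappa_{1+\xi}=\bigcup_{\nu<\kappa}{\mathbf S}^\nu_\xi$, and let $\bP^\kappa_{1+\xi}$ be the class of complements of these sets.

The classes $\bS^{\kappa,0}_{1+\xi}$ and $\bP^{\kappa,0}_{1+\xi}$ of \cite{So2} are obtained by requiring $O=X$ and $\xi<\nu^+$, so they are included in ours. The use of differences in non-metrizable spaces follows Selivanov \cite{Se}. If $\sigma$ is metrizable and $\kappa=\omega_1$, we get the classical $\bS^0_{1+\xi}$ and $\bP^0_{1+\xi}$ for $\xi<\omega_1$, and all Borel sets for $\xi=\omega_1$.

\section{Exact results on stabilization}

\subsection{Two converses}

Our first theorem concerns arbitrary $\kappa$.

\begin{theorem}\label{T:gen}
Let $\tau$ be $\kappa$-Baire, and let $\alpha\geq1$ be an ordinal. Consider the following conditions, where $W$ ranges over regular open sets.
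\begin{enumerate}
\item[(a)] Whenever $x\in W$, there are $\xi<\alpha$, a $\sigma$-open $O\ni x$, and $P\in\bP^\kappa_{1+\xi}$ such that $P$ is $\kappa$-comeager in a neighborhood of $x$ and $(O\cap P)\setminus W$ is $\kappa$-meager.
\item[(b)] Whenever $x\in W$, there are $\xi<\alpha$, a $\sigma$-open $O\ni x$, and an open $U\ni x$ such that, for each nonempty open $V\subseteq O\setminus W$, some set in $\bS^\kappa_{1+\xi}$ is $\kappa$-meager in $U$ and $\kappa$-nonmeager in $V$.
\item[(c)] $(\sigma,\tau)_\alpha=\sigma\vee\tau_s$.
\end{enumerate}
Then {\rm (a)$\Rightarrow$(b)$\Rightarrow$(c)}. If $\tau$ is $\kappa$-cc, the three conditions are equivalent.
\end{theorem}

The hypothesis of (S) gives (a) with $O=X$, so (S) is a special case. The slowest filtration never leaves $\sigma\vee\tau_s$ (Lemma~\ref{L:basis}), so (c) is the strongest conclusion possible. Taking $O=X$ and $U=W$ in (b), we get the following.

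\begin{corollary}\label{C:pi}
If $\tau$ is $\kappa$-Baire and each nonempty open set includes a $\kappa$-nonmeager set in $\bS^\kappa_{1+\xi}$, then $(\sigma,\tau)_{\xi+1}=\sigma\vee\tau_s$.
\end{corollary}

For semiregular $\tau$ and the neighborhood $\pi$-bases of \cite{So2}, this can also be derived from \cite[Theorem~3.3]{So2} by running the filtration one step further. The algebra generated by $\sigma$ is included in $\bS^\omega_2$, so the $\omega$ steps in \cite[Corollary~3.2(i)]{So2} can be replaced by two.

We now state the converse of (S) itself.

\begin{theorem}\label{T:pol}
Let $\tau$ be Polish, let $\sigma$ be metrizable, and let $1\leq\alpha<\omega_1$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\tau$ has a neighborhood basis of sets in $\bigcup_{\xi<\alpha}\bP^0_{1+\xi}$.
\item[(ii)] $(\sigma|Y,\tau|Y)_\alpha=\tau|Y$ for each $\tau$-closed $Y\subseteq X$.
\end{enumerate}
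\end{theorem}

Behind it is a separation theorem in the spirit of Baire's characterization of functions of the first class. We say that $A$ is {\bf $\xi$-separated} from $B$ if some set in $\bP^0_{1+\xi}$ includes $A$ and is disjoint from $B$.

\begin{theorem}\label{T:sep}
Let $\tau$ be Polish, let $\sigma$ be metrizable, and let $\xi<\omega_1$. Let $K_0,K_1$ be disjoint $\tau$-closed sets. Then $K_0$ is $\xi$-separated from $K_1$ if and only if, for each $\tau$-closed $Y\subseteq K_0\cup K_1$ meeting $K_1$, some set in $\bS^0_{1+\xi}$ is meager in $Y\cap K_0$ and nonmeager in $Y\cap K_1$ with respect to $\tau|Y$.
\end{theorem}

\subsection{Optimal bounds}

\begin{theorem}\label{T:opt}
Let $\kappa=\mu^+$ with $\mu$ infinite and regular, and let $1\leq\alpha\leq\kappa$. There are regular topologies $\sigma\subseteq\tau$ satisfying the hypotheses of {\rm (S)} such that $(\sigma,\tau)_\xi\neq\tau$ for all $\xi<\alpha$.
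\end{theorem}

Some restriction on $\kappa$ is needed here. For infinite $\nu$, a set in ${\mathbf S}^\nu_\xi$ is a union of at most $2^\nu$ intersections of $\nu$ sets, each $\sigma$-open or $\sigma$-closed. Hence, for a strong limit $\kappa$, all the classes are included in $\bS^\kappa_3$, and three steps suffice. We do not decide optimality for the remaining cardinals.

Recall that $\tau$ is {\bf Choquet} if the second player has a winning strategy in the Choquet game \cite[Section~8.C]{Ke}. All completely metrizable topologies are Choquet.

\begin{theorem}\label{T:bey}
\begin{enumerate}
\item[(i)] If $\sigma$ is Polish and $\tau$ is Baire with a neighborhood basis of sets analytic with respect to $\sigma$, then $(\sigma,\tau)_{\omega_1+1}=\sigma\vee\tau_s$. The ordinal $\omega_1+1$ cannot be lowered, even for regular $\tau$.
\item[(ii)] If $\sigma$ is metrizable and $\tau$ is Choquet, then $(\sigma,\tau)_\rho=\sigma\vee\tau_s$ for some $\rho$.
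\end{enumerate}
\end{theorem}

\subsection{Limits of the converses}

In the examples, $\kappa=\omega_1$.

\begin{example}\label{X:one}
{\em It is not enough to take $Y=X$ in Theorem~\ref{T:pol}.} Fix $\alpha<\omega_1$. Take an uncountable Polish space $Z$ and a stronger Polish topology on it in which some Borel set outside $\bS^0_{1+\alpha}$ is open. Let $(z_n)_{n\geq1}$ list a countable strongly dense set with infinitely many repetitions. Put
\[
X=(Z\times\{0\})\cup\{(z_n,1/n)\mid n\geq1\}\subseteq Z\times[0,1],
\]
and let $\sigma\subseteq\tau$ be induced by the two product topologies. Both are Polish. The $\sigma$-isolated points are $\tau$-dense, so $(\sigma,\tau)_1=\tau$ by Corollary~\ref{C:pi}. But Theorem~\ref{T:pol}(i) fails, since it would put all $\tau$-open sets in $\bS^0_{1+\alpha}$.
\end{example}

In the next two examples, $\sigma$ is the usual topology on $\mathbb R$, and $B$ is a Bernstein set with $0\notin B$.

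\begin{example}
{\em Separability is needed in Theorem~\ref{T:pol}.} Make all points other than $0$ isolated, and give $0$ the basic neighborhoods $\{0\}\cup(B\cap(-r,r))$. This $\tau$ is completely metrizable. Isolated points are dense in each subspace, so Theorem~\ref{T:pol}(ii) holds with $\alpha=2$ by Corollary~\ref{C:pi}. Yet no neighborhood of $0$ included in $B\cup\{0\}$ is Borel. Here (b) of Theorem~\ref{T:gen} holds with $\alpha=2$, while (a) fails for all $\alpha$.
\end{example}

\begin{example}
{\em The chain condition is needed for {\rm (c)$\Rightarrow$(b)}.} Let $\tau$ be generated by $\sigma$, $B$, ${\mathbb R}\setminus B$, and the singletons of points outside $B\cup\{0\}$. It is regular and Baire. These singletons are open at stage $1$, $B$ is open at stage $2$, and ${\mathbb R}\setminus B$ is open at stage $3$. So $(\sigma,\tau)_3=\tau$. A Borel set that is nonmeager in $B\cap(-r,r)$ includes a perfect subset of $(-r,r)$, so it contains an isolated point of $(-r,r)\setminus B$. Thus, for every $\alpha$, (b) fails at $x=0$ and $W={\mathbb R}\setminus B$.
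\end{example}

\section{Proofs of the main results}

{\bf From now on, $\tau_\xi$ stands for $(\sigma,\tau)_\xi$.}

\subsection{Lemmas}

\begin{lemma}\label{L:basis}
For $\xi>0$, the sets $O\cap\inte(F)$, with $O\in\sigma$ and $F$ $\tau_\gamma$-closed for some $\gamma<\xi$, form a basis of $\tau_\xi$. In particular, $\tau_\xi\subseteq\sigma\vee\tau_s$.
\end{lemma}

\begin{proof}
Consider $G\cap\inte(F)$ with $G$ open and $F$ closed in $\tau_\gamma$. If $\gamma=0$, it has the required form. Otherwise, by induction, $G$ is a union of sets $O\cap\inte(F')$ with $F'$ $\tau_\gamma$-closed, and $\inte(F')\cap\inte(F)=\inte(F'\cap F)$.
\end{proof}

For open sets $U$ and $V$, write
\[
V\leq_\xi U\quad\hbox{if}\quad V\subseteq\cl_{\tau_\xi}(U).
\]
This relation is preserved when $V$ is shrunk, $U$ is enlarged, or $\xi$ is decreased. It is analogous to the back-and-forth relations of Hjorth's analysis of Polish group actions; see \cite{Dr}.

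\begin{lemma}\label{L:crit}
Let $\alpha\geq1$, let $W$ be regular open, and let $x\in W$. Then $x\in\inte_{\tau_\alpha}(W)$ if and only if there are $\xi<\alpha$, a $\sigma$-open $O\ni x$, and an open $U\ni x$ such that $V\not\leq_\xi U$ for all nonempty open $V\subseteq O\setminus W$.
\end{lemma}

\begin{proof}
If $x\in\inte_{\tau_\alpha}(W)$, Lemma~\ref{L:basis} gives $x\in U=O\cap\inte(F)\subseteq W$ with $F$ $\tau_\xi$-closed and $\xi<\alpha$. Each open $V\subseteq O$ with $V\leq_\xi U$ is included in $U$, and so in $W$.

Conversely, given $\xi$, $O$, $U$, the set $G=O\cap\inte(\cl_{\tau_\xi}(U))$ is $\tau_\alpha$-open and contains $x$. As $G\setminus\cl(W)\leq_\xi U$, the set $G\setminus\cl(W)$ is empty. So $G\subseteq\inte(\cl(W))=W$.
\end{proof}

\begin{lemma}\label{L:bf}
Let $\xi>0$. If $V\leq_\xi U$, then
\begin{enumerate}
\item[$(*)$] for each $\gamma<\xi$ and each nonempty open $V'\subseteq V$, there is a nonempty open $U'\subseteq U$ with $U'\leq_\gamma V'$.
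\end{enumerate}
If $\sigma$ is regular, then $(*)$ implies $V\leq_\xi U$.
\end{lemma}

\begin{proof}
The set $\inte(\cl_{\tau_\gamma}(V'))$ is $\tau_\xi$-open and includes $V'$. So, if $V\leq_\xi U$, it meets $U$, and we let $U'$ be the intersection.

Assume $(*)$, and let a basic set $O\cap\inte(F)$, with $F$ $\tau_\gamma$-closed and $\gamma<\xi$, meet $V$. By regularity of $\sigma$, there is a nonempty open $V'\subseteq V\cap\inte(F)$ with $\cl_\sigma(V')\subseteq O$. The set $U'$ given by $(*)$ is included in $\cl_{\tau_\gamma}(V')\subseteq O\cap F$. Hence $O\cap\inte(F)$ meets $U$.
\end{proof}

For regular $\sigma$, induction on $\xi$ using Lemma~\ref{L:bf} gives two further properties.
\begin{enumerate}
\item[(L)] If $U$ and $V$ are included in an open subspace, then $V\leq_\xi U$ has the same meaning in that subspace as in $X$.
\item[(P)] Let $R$ carry a pair of topologies with the weaker one regular, and give $X\times R$ the two product topologies. If $V\leq_\xi U$ and $R'\subseteq R$ is open in the stronger topology, then $V\times R'\leq_\xi U\times R'$.
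\end{enumerate}
In the inductive step for (P), it is enough to check $(*)$ on open rectangles.

Point (i) of the next lemma is a form of \cite[Lemma~4.2]{So2}, with a shorter proof.

\begin{lemma}\label{L:cat}
\begin{enumerate}
\item[(i)] Each set in $\bS^\kappa_{1+\xi}$ differs from a $\tau_\xi$-open set by a $\kappa$-meager set.
\item[(ii)] If $\tau$ is $\kappa$-cc, each $\tau_\xi$-open set differs from a set in $\bS^\kappa_{1+\xi}$ by a $\kappa$-meager set.
\item[(iii)] Let $\tau$ be $\kappa$-Baire, and let $U,V$ be open. If a set in $\bS^\kappa_{1+\xi}$ is $\kappa$-meager in $U$ and $\kappa$-nonmeager in $V$, then $V\not\leq_\xi U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $\nu<\kappa$. The unions of at most $\nu$ nowhere dense sets form an ideal closed under unions of size $\nu$, whether $\nu$ is finite or infinite. We show by induction that each set in ${\mathbf S}^\nu_\xi$ is $\tau_\xi$-open modulo this ideal. The case $\xi=0$ is trivial. If $\gamma<\xi$ and $S$ is equivalent to $G\in\tau_\gamma$, then $O\setminus S$ is equivalent to $O\cap\inte(X\setminus G)\in\tau_\xi$, since the boundary of $G$ is nowhere dense. Now take unions.

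(ii) By the Erd\H{o}s--Tarski theorem, we may decrease $\kappa$ and assume that it is regular. Again we use induction, and $\xi=0$ is trivial. For $\xi>0$, a set $G\in\tau_\xi$ has a dense subset that is a union of fewer than $\kappa$ basic sets $O_i\cap\inte(F_i)$, with $F_i$ $\tau_{\gamma_i}$-closed and $\gamma_i<\xi$. Choose $S_i\in\bS^\kappa_{1+\gamma_i}$ differing from $X\setminus F_i$ by a $\kappa$-meager set. Since $\kappa$ is regular, $\bigcup_i(O_i\setminus S_i)$ is in $\bS^\kappa_{1+\xi}$ and differs from $G$ by a $\kappa$-meager set.

(iii) By (i), some $G\in\tau_\xi$ is $\kappa$-meager in $U$ and $\kappa$-nonmeager in $V$. Then $G\cap U=\emptyset$ and $G\cap V\neq\emptyset$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:gen}}

For (a)$\Rightarrow$(b), let $U$ be an open neighborhood of $x$ in which $P$ is $\kappa$-comeager. Then $X\setminus P$ works for all $V$.

Assume (b). By Lemmas~\ref{L:cat}(iii) and \ref{L:crit}, each regular open set is $\tau_\alpha$-open. Together with Lemma~\ref{L:basis}, this gives (c).

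Assume (c), and let $\tau$ be $\kappa$-cc. For $x\in W$, Lemma~\ref{L:basis} gives $x\in O\cap\inte(F)\subseteq W$ with $F$ $\tau_\xi$-closed and $\xi<\alpha$. By Lemma~\ref{L:cat}(ii), some $P\in\bP^\kappa_{1+\xi}$ differs from $F$, and hence from $\inte(F)$, by a $\kappa$-meager set. This $P$ witnesses (a). \qed

\subsection{Proofs of Theorems~\ref{T:pol} and \ref{T:sep}}

{\bf In this subsection, $\tau$ is Polish and $\sigma$ is induced by a metric $e$.}

Fix a complete metric $d$ inducing $\tau$. After replacing $d$ by $d+e$, we have $e\leq d$. Diameters are taken with respect to $d$. Fix a countable basis $\mathcal B$ of $\tau$. Both theorems will follow from the next lemma.

\begin{lemma}\label{L:main}
Let $\xi<\omega_1$, and let $K_0,K_1$ be disjoint closed sets such that $K_0$ is not $\xi$-separated from $K_1$. Then there is a closed $Y\subseteq K_0\cup K_1$ such that $Y\cap K_1\neq\emptyset$ and, in the subspace $Y$,
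\[
Y\cap K_1\leq_\xi Y\cap K_0.
\]
\end{lemma}

\begin{proof}
{\em Step 1: Louveau's closures.} The space $(X,\sigma)$ is separable and metrizable, so we view it as a subspace of the Hilbert cube $Q$. Each $\tau$-Borel subset of $X$ is analytic in $Q$. Choose a real $p$ such that $\xi<\omega_1^p$ and the sets $X$, $K_0$, $K_1$, and $O$, $\cl(O)$, $X\setminus\cl(O)$ for $O\in\mathcal B$, are all $\Sigma^1_1(p)$.

Let $T_0$ be the topology of $Q$. For $0<\delta\leq\xi$, let $T_\delta\supseteq T_0$ be generated by the $\Sigma^1_1(p)$ subsets of $Q$ that belong to $\bigcup_{\gamma<\delta}\bP^0_{1+\gamma}$. We use the following result of Louveau \cite[Section~1]{Lo}, relativized to $p$; see also \cite[Lemma~2.2.1(a)]{Le}, where our $T_\delta$ is called $T_{1+\delta}$.

\smallskip
{\em If $A\subseteq Q$ is $\Sigma^1_1(p)$ and $\delta\leq\xi$, then $\cl_{T_\delta}(A)$ is both $\Sigma^1_1(p)$ and $\bP^0_{1+\delta}$.}
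\smallskip

Let $\mathcal A$ be the family of $\Sigma^1_1(p)$ subsets of $X$. It is closed under finite unions and intersections. For $A\in\mathcal A$, put $h_\delta(A)=X\cap\cl_{T_\delta}(A)$. Then $h_\delta$ preserves finite unions, and the following hold for $A,B\in\mathcal A$.
\begin{enumerate}
\item[(H1)] $h_\delta(A)\in{\mathcal A}\cap\bP^0_{1+\delta}$ and $A\subseteq h_\delta(A)\subseteq\cl_\sigma(A)$.
\item[(H2)] If $\gamma<\delta$ and $\emptyset\neq B\subseteq h_\delta(A)$, then $A\cap h_\gamma(B)\neq\emptyset$.
\end{enumerate}
For (H2), note that $\cl_{T_\gamma}(B)$ is $T_\delta$-open and includes $B$.

\medskip
{\em Step 2: Tight pairs.} A pair $(A,B)$ of sets in $\mathcal A$ is {\bf $(\delta,\epsilon)$-tight} if $\emptyset\neq B\subseteq h_\delta(A)$ and
\[
B\cap h_\delta(A\cap\cl(O))=\emptyset\quad\hbox{for all $O\in\mathcal B$ with }\diam(O)\leq\epsilon.
\]
The point of this notion is that small open pieces can be removed from $A$ at no cost. Indeed, if $O_1,\dots,O_k\in\mathcal B$ have diameters $\leq\epsilon$, then
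\begin{equation}\label{E:rem}
B\subseteq h_\delta\big(A\setminus(\cl(O_1)\cup\cdots\cup\cl(O_k))\big).
\end{equation}

We claim that tight pairs can always be found.

\smallskip
{\em Let $A,B\in\mathcal A$, with one of them included in $K_0$ and the other in $K_1$. If $\emptyset\neq B\subseteq h_\delta(A)$, then there are $A'\subseteq A$, $B'\subseteq B$, and $\epsilon>0$ such that $(A',B')$ is $(\delta,\epsilon)$-tight.}
\smallskip

Suppose not, and put $(A_0,B_0)=(A,B)$. Given $\emptyset\neq B_{n-1}\subseteq h_\delta(A_{n-1})$, the pair $(A_{n-1},B_{n-1})$ is not $(\delta,1/n)$-tight. So there are $O,O'\in\mathcal B$ of diameters $\leq1/n$ such that, for
\[
A_n=A_{n-1}\cap\cl(O)\quad\hbox{and}\quad B_n=B_{n-1}\cap h_\delta(A_n)\cap O',
\]
the set $B_n$ is nonempty, and hence so is $A_n$. By completeness, there are $a\in\bigcap_n\cl(A_n)$ and $b\in\bigcap_n\cl(B_n)$. Since $B_n\subseteq\cl_\sigma(A_n)$, we have $e(a,b)\leq1/n$ for all $n$. So $a=b\in K_0\cap K_1$, a contradiction.

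\medskip
{\em Step 3: The construction.} We build a countable forest with two roots $r_0,r_1$, adding finitely many nodes at each stage. We write $|t|$ for the height of a node $t$, and $s\succ t$ if $s$ is a proper descendant of $t$. When a node $t$ is created, it receives an open set $O_t$, a nonempty $A_t\in\mathcal A$ with $A_t\subseteq O_t$, and a number $\epsilon_t>0$. Some triples $(u,v,\delta)$, with $u,v$ nodes and $\delta\leq\xi$, are declared to be {\bf links}. We maintain the following conditions.
\begin{enumerate}
\item[(1)] $O_{r_0}\cap O_{r_1}=\emptyset$ and $A_{r_i}\subseteq K_i\subseteq O_{r_i}$.
\item[(2)] If $s$ is a child of $t$, then $A_s\subseteq A_t$, $O_s\in\mathcal B$, $\cl(O_s)\subseteq O_t$, and $\diam(O_s)\leq\min(\epsilon_t,2^{-|s|})$. The sets $\cl(O_s)$, for distinct children $s$ of $t$, are disjoint.
\item[(3)] If $(u,v,\delta)$ is a link, then $u$ and $v$ belong to different trees, and $(A_u,A_v)$ is $(\delta,\epsilon_u)$-tight.
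\end{enumerate}
In the end, the following requirements are to be met.
\begin{enumerate}
\item[(R1)] Each node has a child.
\item[(R2)] If $(u,v,0)$ is a link and $t\succ v$, then $u$ has a child $w$ with $e(y,y')\leq3\cdot2^{-|t|}$ for all $y\in O_t$ and $y'\in O_w$.
\item[(R3)] If $(u,v,\delta)$ is a link, $t\succ v$, and $\gamma<\delta$, then there is a link $(u',v',\gamma)$ such that $u'\succ t$ and $v'$ is a child of $u$.
\end{enumerate}

To start, note that $K_1\cap h_\xi(K_0)\neq\emptyset$ by (H1), as $K_0$ is not $\xi$-separated from $K_1$. Step 2, applied to $K_0$ and this set, gives $A_{r_0}$, $A_{r_1}$, and $\epsilon_{r_0}$. Choose the sets $O_{r_i}$ by normality, and declare $(r_0,r_1,\xi)$ a link. Here and below, $\epsilon_t=1$ unless specified otherwise.

Each stage creates only countably many instances of (R1)--(R3). So, by bookkeeping, it suffices to show how to meet one instance at a given finite stage. Let $A_t^-\in\mathcal A$ be the result of removing from $A_t$ the sets $\cl(O_s)$ for the children $s$ of $t$ created so far. Each point of $A_t^-$ lies in arbitrarily small sets $O\in\mathcal B$ that can serve in (2) for a new child of $t$. We call such $O$ {\bf available at $t$}. By (2), (3), and \eqref{E:rem},
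\begin{equation}\label{E:link}
A_v\subseteq h_\delta(A_u^-)\quad\hbox{for each link }(u,v,\delta).
\end{equation}

For (R1), if $t$ has no child yet, take $O$ available at $t$ and meeting $A_t$. Add a child with the sets $O$ and $A_t\cap O$.

For (R2), pick $y\in A_t\subseteq A_v$. By \eqref{E:link} and (H1), there is $z\in A_u^-$ with $e(y,z)\leq2^{-|t|}$. Take $O\ni z$ available at $u$ with $\diam(O)\leq2^{-|t|}$. Add a child $w$ of $u$ with the sets $O$ and $A_u\cap O$.

For (R3), let $t^*$ be a node without children so far that equals $t$ or descends from it. Take $O$ available at $t^*$ with $C=A_{t^*}\cap O\neq\emptyset$. Since $C\subseteq A_v$, \eqref{E:link} and (H2) give $A_u^-\cap h_\gamma(C)\neq\emptyset$. So there is $O'$ available at $u$ with
\[
D=A_u^-\cap h_\gamma(C)\cap O'\neq\emptyset.
\]
One of $C,D$ is included in $K_0$ and the other in $K_1$. Step 2 gives a $(\gamma,\epsilon)$-tight pair $(C',D')$ with $C'\subseteq C$ and $D'\subseteq D$. Add a child $u'$ of $t^*$ with the sets $O$, $C'$ and with $\epsilon_{u'}=\epsilon$. Add a child $v'$ of $u$ with the sets $O'$, $D'$. Declare $(u',v',\gamma)$ a link. Conditions (1)--(3) persist.

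\medskip
{\em Step 4: The subspace.} Along each infinite branch, the sets $O_t$ intersect in exactly one point. Let $L$ be the set of these points, and put
\[
Y=\cl(L),\qquad Y_t=Y\cap O_t.
\]
By (R1), each $Y_t$ is nonempty. The point given by a branch through $r_i$ lies in $\cl(A_{r_i})\subseteq K_i$. Hence $Y\subseteq K_0\cup K_1$ and $Y_{r_i}=Y\cap K_i$.

Distinct nodes of equal height have disjoint sets $O_t$. So each point of $L\cap O_v$ comes from a branch through $v$. It follows that each nonempty relatively open subset of $Y_v$ includes $Y_t$ for some $t\succ v$.

We show by induction on $\delta$ that $Y_v\leq_\delta Y_u$ in $Y$ for each link $(u,v,\delta)$. Let $\delta=0$. Applying (R2) along the branch of a point of $L\cap O_v$, we see that this point is in $\cl_\sigma(Y_u)$. Such points are dense in $Y_v$, so $Y_v\leq_0Y_u$.

Let $\delta>0$. We check $(*)$ of Lemma~\ref{L:bf}. Given $\gamma<\delta$ and a nonempty relatively open $V'\subseteq Y_v$, find $t\succ v$ with $Y_t\subseteq V'$, and take the link $(u',v',\gamma)$ from (R3). Then $\emptyset\neq Y_{v'}\subseteq Y_u$ and, by the inductive assumption, $Y_{v'}\leq_\gamma Y_{u'}\subseteq V'$. This proves $(*)$.

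The link $(r_0,r_1,\xi)$ now gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sep}]
If $P$ $\xi$-separates $K_0$ from $K_1$, then $X\setminus P$ works for every $Y$. If there is no such $P$, apply Lemma~\ref{L:cat}(iii) in the Polish subspace $Y$ given by Lemma~\ref{L:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pol}]
Condition (i) passes to closed subspaces, which are Polish. So (i) implies (ii) by (S).

Assume that (i) fails. Fix an open $W$ and $x\in W$ such that no neighborhood of $x$ included in $W$ is in $\bigcup_{\xi<\alpha}\bP^0_{1+\xi}$. Put $K=X\setminus W$. Choose $\xi_0\leq\xi_1\leq\cdots<\alpha$ so that each $\xi<\alpha$ is at most $\xi_n$ for some $n$. Write
\[
R(s,r)=\{y\mid s\leq e(x,y)\leq r\}.
\]

Put $r_0=1$. Given $r_n$, choose a closed neighborhood $N_n\subseteq W$ of $x$ with diameter $\leq r_n$. Then $N_n\subseteq R(0,r_n)$, and $N_n$ is not $\xi_n$-separated from $K$. The class $\bP^0_{1+\xi_n}$ contains $R(0,r_n)$ and is closed under countable intersections, and $x\notin K$. So there is $0<s_n<r_n$ such that $N_n$ is not $\xi_n$-separated from
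\[
K^n_1=K\cap R(s_n,r_n).
\]
Neither is $K^n_0=N_n\cap R(s_n/2,r_n)$, since we could add $R(0,s_n/2)$ to a separating set. Lemma~\ref{L:main} gives a closed $Y_n\subseteq K^n_0\cup K^n_1$ such that, for $U_n=Y_n\cap K_0^n$ and $V_n=Y_n\cap K^n_1$, we have $\emptyset\neq V_n\leq_{\xi_n}U_n$ in $Y_n$. Put $r_{n+1}=s_n/4$.

The sets $R(s_n/2,r_n)$ form a discrete family in $X\setminus\{x\}$. Thus $Y=\{x\}\cup\bigcup_nY_n$ is closed, and each $Y_n$ is open in $Y$. By (L), $V_n\leq_{\xi_n}U_n$ in $Y$. The set $Y\cap W$ is clopen in $Y$, its complement being $\bigcup_nV_n$. Each $\tau$-neighborhood of $x$ includes almost all $U_n$, and each $\sigma$-neighborhood of $x$ includes almost all $V_n$. By Lemma~\ref{L:crit}, $Y\cap W\notin(\sigma|Y,\tau|Y)_\alpha$. So (ii) fails.
\end{proof}

\subsection{Proofs of Theorems~\ref{T:opt} and \ref{T:bey}}

The spaces in the next proof are topological relatives of Miller's $\alpha$-forcing \cite{Mi}.

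\begin{proof}[Proof of Theorem~\ref{T:opt}]
For $\xi<\kappa$, we construct a set $Z_\xi$ with a weak and a strong topology, a partition of $Z_\xi$ into nonempty sets $U_\xi$ and $V_\xi$, and a basis ${\mathcal B}_\xi$ of the strong topology. They will have the following properties.
\begin{enumerate}
\item[(1)] The weak topology has a clopen basis of size $\leq\mu$.
\item[(2)] $U_\xi,V_\xi\in{\mathcal B}_\xi$. Each member of ${\mathcal B}_\xi$ is nonempty, strongly clopen, and included in $U_\xi$ or in $V_\xi$.
\item[(3)] ${\mathcal B}_\xi\setminus\{U_\xi\}$ is a basis consisting of sets in $\bP^\kappa_{1+\xi}$ with respect to the weak topology.
\item[(4)] The intersection of a decreasing sequence in ${\mathcal B}_\xi$ of nonzero length $\leq\mu$ is nonempty. It belongs to ${\mathcal B}_\xi$ if the length is $<\mu$.
\item[(5)] $V_\xi\leq_\xi U_\xi$.
\end{enumerate}

Let $Z_0=\omega+1$, with the order topology as the weak one and the discrete topology as the strong one. Put $U_0=\omega$ and $V_0=\{\omega\}$. Let ${\mathcal B}_0$ consist of $U_0$ and the singletons.

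For $\xi>0$, let $(\gamma_j)_{j<\mu}$ list each ordinal below $\xi$ exactly $\mu$ times. Put
\[
Z_\xi=\Big\{z\in\prod_{j<\mu}Z_{\gamma_j}\Bigm| z_j\in V_{\gamma_j}\hbox{ for at most one }j\Big\},\qquad V_\xi=\prod_{j<\mu}U_{\gamma_j},
\]
and $U_\xi=Z_\xi\setminus V_\xi$. The weak topology is induced by the product of the weak topologies. A {\bf box} is a set $\prod_jP_j\subseteq Z_\xi$ with $P_j\in{\mathcal B}_{\gamma_j}$ for all $j$, and $P_j=U_{\gamma_j}$ for all but fewer than $\mu$ indices $j$. The boxes form a basis of a topology refining the weak one; this is the strong topology. Let ${\mathcal B}_\xi$ consist of $U_\xi$ and the boxes.

Properties (1) and (2) are immediate. Each $P_j$ is in $\bP^\kappa_{1+\gamma_j}$ or in $\bS^\kappa_{1+\gamma_j}$. So a box is an intersection of $\mu$ sets in $\bP^\kappa_{1+\xi}$, which gives (3). Property (4) is checked coordinatewise, using regularity of $\mu$.

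For (5), we use Lemma~\ref{L:bf}. Let $\gamma<\xi$, and let $V'=\prod_jP_j$ be a box in $V_\xi$. Choose $i$ with $\gamma_i=\gamma$ and $P_i=U_\gamma$. Replacing $P_i$ by $V_\gamma$ gives a box $U'\subseteq U_\xi$. The open subspace $U'\cup V'$ is the product of $Z_\gamma$ and $\prod_{j\neq i}P_j$ in both topologies. As $V_\gamma\leq_\gamma U_\gamma$, properties (P) and (L) give $U'\leq_\gamma V'$, as required.

Let $X$ be the disjoint sum of the $Z_\xi$ for $\xi<\alpha$, with $\sigma$ and $\tau$ the sums of the weak and of the strong topologies. Both are regular. By (4), $\tau$ is $\kappa$-Baire. By (1), our Borel classes on $Z_\xi$ agree with those of \cite{So2}, so (3) gives the basis required in (S). By (5) and (L), the open set $V_\xi$ is not $\tau_\xi$-open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:bey}]
(i) We check Theorem~\ref{T:gen}(b) with $\kappa=\xi=\omega_1$ and $O=X$. Given $x\in W$, let $A\subseteq W$ be an analytic neighborhood of $x$, and put $U=\inte(A)$. A nonempty open $V$ disjoint from $W$ includes an analytic set $C$ with nonempty interior. By Lusin's separation theorem \cite[Theorem~14.7]{Ke}, some Borel set includes $C$ and is disjoint from $A$. This set is as required in (b).

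For optimality, let $A\subseteq Z=2^\omega\times2^\omega$ be a universal analytic set. Choose distinct $c_\xi\in2^\omega$, for $\xi<\omega_1$, such that the section of $A$ at $c_\xi$ is Borel and not $\bP^0_{1+\xi}$. Give $\{c_\xi\}\times2^\omega$ a stronger Polish topology in which the trace of $A$ is clopen. Lemma~\ref{L:main} gives a closed subspace $Y_\xi$ of it with
\[
\emptyset\neq Y_\xi\setminus A\leq_\xi Y_\xi\cap A.
\]
Let $Z'$ be the set $Z$ topologized as the sum of the Polish spaces $Y_\xi$ and of the remaining points, which are made isolated.

Let $(X,\sigma)$ be the one-point compactification $(Z\times\omega)\cup\{\infty\}$ of $Z\times\omega$. In $\tau$, let $Z'\times\omega$ be an open subspace, and let $\infty$ have the basic neighborhoods
\[
W_n=\{\infty\}\cup\big(A\times[n,\omega)\big).
\]
Then $\tau$ is regular and Baire and has a basis of analytic sets, and $W_0$ is clopen. By (L), $(Y_\xi\setminus A)\times\{n\}\leq_\xi W_n$ for all $\xi<\omega_1$ and $n<\omega$. Each $\sigma$-neighborhood of $\infty$ includes $Z\times\{n\}$ for large $n$. So $W_0\notin\tau_{\omega_1}$ by Lemma~\ref{L:crit}.

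(ii) Fix a metric $e$ inducing $\sigma$ and an ordinal $\rho$ with $\tau_\rho=\tau_{\rho+1}$. Write $\leq$ for the relation $\leq_\rho$, which equals $\leq_{\rho+1}$. By Lemma~\ref{L:crit}, applied with $\alpha=\rho+1$, $O=X$, and $U=W$, it suffices to show that there are no disjoint nonempty open sets $U_0,V_0$ with $V_0\leq U_0$.

Suppose there are. We play two runs of the Choquet game, in both of which the second player follows a winning strategy. Let nonempty open sets $V_n\leq U_n$ be given. In the first run, play a nonempty open subset of $V_n$ of $e$-diameter $\leq2^{-n}$, and let $V_n'$ be the answer. Lemma~\ref{L:bf} gives a nonempty open $U_n'\subseteq U_n$ with $U_n'\leq V_n'$. Play $U_n'$ in the second run, and let $U_{n+1}$ be the answer. Since $U_{n+1}\leq V_n'$, Lemma~\ref{L:bf} gives a nonempty open $V_{n+1}\subseteq V_n'$ with $V_{n+1}\leq U_{n+1}$.

The second player wins both runs, so there are $x\in\bigcap_nU_n$ and $y\in\bigcap_nV_n$. Both points lie in $\cl_\sigma(V_n')$ for all $n$. Hence $x=y\in U_0\cap V_0$, a contradiction.
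\end{proof}

\begin{thebibliography}{So2}

\bibitem[Dr]{Dr} O. Drucker, {\em Hjorth analysis of general Polish group actions}, arXiv:1512.06369.

\bibitem[FS]{FS} I. Farah, S. Solecki, {\em Borel subgroups of Polish groups}, Adv. Math. 199 (2006), 499--541.

\bibitem[Je]{Je} T. Jech, {\em Set Theory}, third edition, Springer, 2003.

\bibitem[Ke]{Ke} A. S. Kechris, {\em Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[Le]{Le} D. Lecomte, {\em On the complexity of Borel equivalence relations with some countability property}, arXiv:1805.09167.

\bibitem[Lo]{Lo} A. Louveau, {\em A separation theorem for $\Sigma^1_1$ sets}, Trans. Amer. Math. Soc. 260 (1980), 363--378.

\bibitem[Lu]{Lu} M. Lupini, {\em Complexity classes of Polish subgroups}, arXiv:2202.01965.

\bibitem[Ma]{Ma} T. M\'atrai, {\em Covering $\Sigma^0_\xi$-generated ideals by $\Pi^0_\xi$ sets}, Comment. Math. Univ. Carolin. 48 (2007), 245--268.

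\bibitem[Mi]{Mi} A. W. Miller, {\em Descriptive Set Theory and Forcing}, Lecture Notes in Logic 4, Springer, 1995.

\bibitem[Se]{Se} V. L. Selivanov, {\em Towards a descriptive set theory for domain-like structures}, Theoret. Comput. Sci. 365 (2006), 258--282.

\bibitem[So1]{So1} S. Solecki, {\em Transfinite sequences of topologies, descriptive complexity, and approximating equivalence relations}, arXiv:1908.10480.

\bibitem[So2]{So2} S. Solecki, {\em $\kappa$-Borel sets, $\kappa$-Baire spaces, and filtrations between topologies}, arXiv:2407.10130.

\end{thebibliography}

\end{document}
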